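\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dm}{\,\mathrm{d}\mu}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\vt}{\vartheta}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fU}{\mathfrak{U}}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of the metric space Carleson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
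Becker, van Doorn, Jamneshan, Srivastava and Thiele bounded Carleson operators
on doubling metric measure spaces for axiomatically defined classes of
modulations. We give a short proof of their two main theorems. It uses neither
dyadic cubes nor a partition of the modulations. Separated forests are produced
by keeping each tree top independently with probability $t$ and integrating
against $\mathrm{d}t/t$. The only estimate we quote is the Hardy--Littlewood
maximal theorem. We obtain weak type in place of restricted weak type bounds,
with smaller constants, and without the covering axiom for the modulations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calder\'on--Zygmund theory needs little geometry. Since Coifman and Weiss
\cite{CW} it has been developed on any metric space with a doubling measure. Its
theorems are then typically conditional: one operator is assumed to be bounded
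on $L^2$, and bounds for related operators follow.

A Carleson operator arises when the input of a singular integral is multiplied
by $e^{i\vt}$ and a supremum is taken over a class of functions $\vt$. For the
Hilbert transform and linear $\vt$, this operator governs the pointwise
convergence of Fourier series. Becker, van Doorn, Jamneshan, Srivastava and
Thiele \cite{BDJST} brought Carleson operators into the conditional theory. They
found axioms for the modulations under which an $L^2$ bound for a nontangential
maximal singular integral implies $L^q$ bounds for the Carleson operator. Their
proof takes some forty pages. Our aim is to prove their two main theorems, in a
slightly stronger form, by a much shorter argument.

We first recall the setting. Throughout, $a\ge4$ is an integer, $e(r)=e^{ir}$,
and measurable means Borel. A \emph{doubling metric measure space}
$(X,\rho,\mu,a)$ consists of a complete, locally compact metric space and a
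nonzero, locally finite Borel measure such that all open balls satisfy
\begin{equation*}
 \mu(B(x,2R))\le 2^a\mu(B(x,R)).
\end{equation*}

We call a class $\Theta$ of continuous real functions on $X$ \emph{admissible}
if to each ball $B$ there is attached a metric $d_B$ on $\Theta$ with the
following properties. For all $\vt,\theta\in\Theta$, $x\in X$, $R>0$ and all
balls $B,B'$,
\begin{align}
 |\vt(y)-\theta(y)-\vt(y')+\theta(y')|&\le d_B(\vt,\theta)
   \qquad\text{if } y,y'\in B,\label{osc}\\
 d_B&\le d_{B'}\qquad\qquad\text{if } B\subset B',\label{mono}\\
 d_{B(x,2R)}&\le 2^a d_{B(x,R)},\label{upper}\\
 2d_{B(x,R)}&\le d_{B(x,2^aR)}.\label{lower}
\end{align}
Moreover, if $B$ has radius $R$ and $\varphi:X\to\C$ is Lipschitz and supported
in $B$, then
\begin{equation}\label{canc}
 \Big|\int e(\vt-\theta)\varphi\dm\Big|
 \le 2^a\mu(B)\|\varphi\|_{\Lip(B)}(1+d_B(\vt,\theta))^{-1/a},
\end{equation}
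where
\[
 \|\varphi\|_{\Lip(B)}=\sup_B|\varphi|
 +R\sup_{y,y'\in B,\ y\ne y'}\frac{|\varphi(y)-\varphi(y')|}{\rho(y,y')}.
\]
Every cancellative compatible collection in the sense of \cite{BDJST} is
admissible. That paper also asks that each $d_B$-ball in $\Theta$ be covered by
$2^a$ balls of half the radius. We do not need this axiom.

Write $V(x,y)=\mu(B(x,\rho(x,y)))$. A \emph{one-sided Calder\'on--Zygmund
kernel} is a measurable $K:X\times X\to\C$ such that, for $x\ne y$ and
$2\rho(y,y')\le\rho(x,y)$,
\begin{equation}\label{kernel}
 |K(x,y)|\le\frac{2^{a^3}}{V(x,y)},\qquad
 |K(x,y)-K(x,y')|\le\Big(\frac{\rho(y,y')}{\rho(x,y)}\Big)^{1/a}
 \frac{2^{a^3}}{V(x,y)}.
\end{equation}
Its nontangential maximal operator and its Carleson operator are
\begin{align*}
 T_*f(x)&=\sup_{0<R_1<R_2}\ \sup_{\rho(x,x')<R_1}
 \Big|\int_{R_1<\rho(x',y)<R_2}K(x',y)f(y)\dm(y)\Big|,\\
 Tf(x)&=\sup_{\vt\in\Theta}\ \sup_{0<R_1<R_2}
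 \Big|\int_{R_1<\rho(x,y)<R_2}K(x,y)f(y)e(\vt(y))\dm(y)\Big|.
\end{align*}

\begin{theorem}[metric space Carleson]\label{thm-main}
Let $(X,\rho,\mu,a)$ be a doubling metric measure space, $\Theta$ an admissible
class, and $K$ a one-sided Calder\'on--Zygmund kernel. Suppose that
$\|T_*g\|_2\le2^{a^3}\|g\|_2$ for all bounded measurable $g$ that vanish outside
a set of finite measure. Then for $1<q\le2$, every $f\in L^q(X)$ and every Borel
set $G$,
\begin{equation}\label{main}
 \int_G Tf\dm\le\frac{2^{3a^3}}{(q-1)^4}\,\mu(G)^{1-\frac1q}\|f\|_q.
\end{equation}
\end{theorem}

In the second theorem the modulation is chosen by a function $Q:X\to\Theta$
that takes finitely many values, each on a Borel set. Put
\[
 R_Q(\vt,x)=\sup\{r>0: d_{B(x,r)}(\vt,Q(x))<1\}
\]
and
\begin{align*}
 T_Q^\vt f(x)&=\sup_{0<R_1<R_2}\ \sup_{\rho(x,x')<R_1}
 \Big|\int_{R_1<\rho(x',y)<\min\{R_2,R_Q(\vt,x')\}}K(x',y)f(y)\dm(y)\Big|,\\
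 T_Qf(x)&=\sup_{0<R_1<R_2}
 \Big|\int_{R_1<\rho(x,y)<R_2}K(x,y)f(y)e(Q(x)(y))\dm(y)\Big|.
\end{align*}

\begin{theorem}[linearised metric Carleson]\label{thm-lin}
Let $X$, $\Theta$, $K$ and $Q$ be as above. Suppose that
\begin{equation}\label{hyp}
 \|T_Q^\vt g\|_2\le2^{a^3}\|g\|_2
\end{equation}
for all $\vt\in\Theta$ and all bounded measurable $g$ that vanish outside a set
of finite measure. Then for $1<q\le 2$, every $f\in L^q(X)$ and every Borel set
$G$, the estimate \eqref{main} holds with $T_Q$ in place of $T$.
\end{theorem}

Theorems 1.1 and 1.2 of \cite{BDJST} assert these bounds for $|f|\le\one_F$, with
$\mu(F)^{1/q}$ in place of $\|f\|_q$ and with the larger constant
$2^{443a^3}(q-1)^{-6}$. They are therefore contained in the theorems above.

The classical case is due to Carleson \cite{Carleson} and Hunt \cite{Hunt}, with
later proofs by Fefferman \cite{Fefferman} and by Lacey and Thiele \cite{LT}.
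Polynomial modulations were treated by Stein and Wainger \cite{SW} in the absence
of a linear term, and in general by Lie \cite{Lie} and Zorin-Kranich \cite{ZK}.
The closest predecessor of this paper is \cite{BDJST}, which builds on
\cite{Fefferman,Lie,ZK}. Its proof has been expanded and verified in Lean
\cite{Blueprint,Lean}, and we know of no other proof in this generality. It is
applied to Wiener--Wintner theorems in \cite{BJT}. A recent argument of Di Plinio
\cite{DP} treats UMD-valued functions, but is set on the real line and uses the
Fourier transform.

We keep Fefferman's plan: sort by density, group into separated trees, and treat
what is left by a $TT^*$ argument. The selection of tops is a covering argument as
in the mass lemma of \cite{LT}. From \cite{ZK,BDJST} we take the use of the
nontangential maximal function on a tree, the H\"older continuity of demodulated
adjoint tree operators, and the H\"older form of \eqref{canc}. The reductions in
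Section~\ref{sec-reductions} largely follow \cite{BDJST}. Pairing a decaying $L^2$
bound for each density with a nondecaying bound near $L^1$ is an idea found in
\cite{LieL1}.

The savings come from three changes. First, a tile is just a point and a scale,
and low density is expressed as a Carleson embedding inequality. This removes the
dyadic cubes with their small boundary property, and the partition of $\Theta$.
The Lipschitz scale function used here is a device familiar from David and Semmes
\cite{DS}. Second, we replace Fefferman's pigeonholing of the number of tops above
a tile by random sampling, based on the identity
\begin{equation}\label{identity}
 \int_0^1 b\,t(1-t)^{b^+-1}\,\frac{\mathrm{d}t}{t}=\frac{b}{b^+}.
\end{equation}
One telescoping sum then accounts for everything that is removed in \cite{BDJST}
as antichains and boundary tiles, and no John--Nirenberg estimate is needed.
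Isolating one element of a set by random sampling goes back to Valiant and
Vazirani \cite{VV}; we have not seen it used for Carleson operators. Third, one
inequality of Cotlar type (compare \cite[Chapter I, \S7]{Stein}) gives both the
orthogonality of trees and the estimate below $L^2$. It replaces the Whitney
partitions of unity and the second density of \cite{BDJST}. Unlike that paper,
the present one has not been checked by computer.

\section{Proof of the main theorems, overview}

Theorem \ref{thm-main} is a consequence of Theorem \ref{thm-lin}. Indeed, closed
balls in $X$ are complete and totally bounded, hence compact. So $\Theta$ contains
a sequence $\vt_1,\vt_2,\dots$ that is dense for locally uniform convergence, and
the supremum defining $Tf$ may be restricted to this sequence and to rational
$R_1,R_2$. Restrict it further to $\vt_1,\dots,\vt_N$, and let $Q(x)$ be the first
maximizer. Since $T_Q^\vt g\le T_*g$, Theorem \ref{thm-lin} applies, and we let
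$N\to\infty$.

We now outline the proof of Theorem \ref{thm-lin}. We dualize against a bounded
function on $G$ and split the tiles into layers of density $2^{-n}$. A tree in the
$n$-th layer with top ball $B$ contributes a function of $L^2$ norm about
$2^{-n}\mu(B)^{1/2}$, and the top balls have total measure about $2^n\mu(G)$.
Orthogonality of the trees would thus give the summable bound
$2^{-n/2}\mu(G)^{1/2}$. It holds within a forest
(Proposition~\ref{prop-forest}). Each layer is a superposition of forests, up to a
weight of total size $O(n^2)$ above each point (Proposition~\ref{prop-dec}), and
such weights are harmless (Proposition~\ref{prop-short}). The later sections
prove one proposition each and depend only on the present section.

\subsection{Notation and first reductions}\label{sec-reductions}

Put $A=2^a$ and $q'=q/(q-1)$. We use freely that $A\ge a^2\ge16$ and that
$\sum_{k\ge0}2^{-tk}\le2/t$ for $0<t\le1$. Dividing $K$ by $2^{a^3}$, we assume
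that the constants $2^{a^3}$ in \eqref{kernel} and \eqref{hyp} are replaced by $1$.
As $2^{a^3}A^{28}\le2^{3a^3}$, it suffices to prove
\begin{equation}\label{goal}
 \int_G T_Qf\dm\le A^{28}(q-1)^{-4}\mu(G)^{1/q'}\|f\|_q.
\end{equation}

Every ball has positive finite measure. For $s\in\Z$ we write
$B_s(x)=B(x,2^s)$ and $\mu_s(x)=\mu(B_s(x))$, and for $\varphi:X\to\C$
\[
 [\varphi]_s=\sup_{y\ne y'}\frac{|\varphi(y)-\varphi(y')|}{(2^{-s}\rho(y,y'))^{1/a}},
 \qquad\text{so that}\qquad [\varphi]_s=2^{(s-s')/a}[\varphi]_{s'}.
\]
The uncentered maximal function $Mh(x)=\sup_{B\ni x}\fint_B|h|\dm$ satisfies
\begin{equation}\label{HL}
 \mu\{Mh>\lambda\}\le A^3\lambda^{-1}\|h\|_1,\qquad \|Mh\|_2\le A^2\|h\|_2.
\end{equation}
This is the Hardy--Littlewood theorem \cite[Chapters 1 and 2]{Heinonen}. The
$5r$-covering lemma gives the constant $A^3$, and Marcinkiewicz interpolation then
gives $\|Mh\|_2^2\le8A^3\|h\|_2^2$.

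Iterating \eqref{lower} and using \eqref{mono}, we get
\begin{equation}\label{decay}
 d_{B(x,r)}\le2(r/r')^{1/a}d_{B(x,r')}\qquad(0<r\le r').
\end{equation}
We abbreviate $R_Q$ to $R$. By \eqref{mono} and \eqref{decay} we have
$0<R(\vt,x)\le\infty$ and
\begin{align}
 d_{B(x,r)}(\vt,Q(x))&<1&&\text{if } r<R(\vt,x),\label{Rsmall}\\
 1+d_{B(x,r)}(\vt,Q(x))&\ge\tfrac12\big(r/R(\vt,x)\big)^{1/a}
   &&\text{for all } r>0.\label{Rlarge}
\end{align}
By \eqref{mono}, the function $R(\vt,\cdot)$ is lower semicontinuous on each level
set of $Q$, hence measurable.

Define
\[
 \chi(r)=4\int_{1/4}^{1/2}\one_{\{r<t\}}\dt,\qquad
 \psi_s(r)=\chi(2^{-s}r)-\chi(2^{1-s}r).
\]
Then $0\le\psi_s\le1$, and $\psi_s$ vanishes outside $(2^{s-3},2^{s-1})$ and has
Lipschitz constant $2^{3-s}$. The function $K_s(x,y)=K(x,y)\psi_s(\rho(x,y))$
vanishes unless $y\in B_{s-1}(x)$, and
\begin{equation}\label{Ks}
 |K_s(x,y)|\le\frac{A^3}{\mu_s(x)},\qquad [K_s(x,\cdot)]_s\le\frac{A^4}{\mu_s(x)}.
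\end{equation}
The first bound holds because $V(x,y)\ge A^{-3}\mu_s(x)$ when
$\psi_s(\rho(x,y))\ne0$. For the second, let $u=2^{-s}\rho(y,y')$ and assume by
symmetry that $\psi_s(\rho(x,y))\ne0$. If $u\ge1/16$, then $u^{1/a}\ge1/2$ and the
first bound suffices. Otherwise \eqref{kernel} gives
$|K_s(x,y)-K_s(x,y')|\le((8u)^{1/a}+8u)A^3/\mu_s(x)$, which suffices as well.

Set
\[
 k_{x,s}(y)=K_s(x,y)e(Q(x)(y)),\qquad T_sf(x)=\int k_{x,s}f\dm,
\]
and for integers $S\ge1$
\[
 U_Sf(x)=2A\,Mf(x)+\max_{-S\le s_1\le s_2\le S}
 \Big|\sum_{s_1<s\le s_2}T_sf(x)\Big|.
\]
Given $R_1<R_2$, choose $s_i$ with $2^{s_i-2}\le R_i<2^{s_i-1}$. Replacing the sharp
cutoff at $R_i$ by $\chi(2^{-s_i}\rho(x,y))$ changes the integrand of $T_Qf(x)$ only
where $2^{s_i-2}\le\rho(x,y)<2^{s_i-1}$, and so changes the integral by at most
$A\,Mf(x)$. Hence $T_Qf\le\lim_{S\to\infty}U_Sf$, and the limit is increasing.

By monotone convergence it suffices to prove \eqref{goal} for $U_S$ and for $G$ of
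diameter less than $2^S$. We may assume $\mu(G)>0$ and $\|f\|_q>0$. We will find a
Borel set $G_0\subset G$ with $\mu(G\setminus G_0)\le\mu(G)/2$ and
\begin{equation}\label{major}
 \int_{G_0}U_Sf\dm\le A^{26}(q')^3\mu(G)^{1/q'}\|f\|_q.
\end{equation}
Repeating this with $G\setminus G_0$ in place of $G$, and so on, costs a factor
$\sum_k2^{-k/q'}\le2q'$. Since $2(q')^4\le A^2(q-1)^{-4}$, this proves \eqref{goal}.
From now on $S$ and $G$ are fixed.

\subsection{The model operator}

A \emph{tile} is a pair $(x,s)$ with $x\in G$, $s\in\Z$ and $|s|\le S$. It stands
for the ball $B_s(x)$ together with the modulation $Q(x)$. All sets of tiles will
be measurable. Such a set is \emph{convex} if for each $x$ the scales $s$ of its
tiles $(x,s)$ form an interval in $\Z$, possibly empty.

Let $g$ be a measurable function on $G$ with $|g|\le1$. For a bounded measurable
function $w$ on the tiles, define
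\[
 \Phi_w(y)=\sum_{|s|\le S}\int_G w(x,s)g(x)k_{x,s}(y)\dm(x),
\]
and write $\Phi_\fP$ if $w=\one_\fP$. All estimates will be uniform in $g$. We have
\begin{equation}\label{dual}
 \int f\Phi_w\dm=\int_G g(x)\sum_s w(x,s)T_sf(x)\dm(x).
\end{equation}
For $x\in G$ we have $G\subset B_S(x)$, and therefore
\begin{equation}\label{notsmall}
 \mu_s(x)\ge A^{-2S}\mu(G)\qquad(x\in G,\ s\ge-S).
\end{equation}
Thus the functions $k_{x,s}$ attached to tiles are uniformly bounded and supported
in one bounded set. This justifies all interchanges of sums and integrals below.

\subsection{Decomposition into forests and short weights}

Let $n\ge1$. A set $\fP$ of tiles is \emph{$n$-thin} if the following holds.
Whenever $\vt\in\Theta$, and $x\mapsto s_x$ is a measurable function on a Borel set
$E\subset G$ with
\begin{equation}\label{thin-hyp}
 (x,s_x)\in\fP\quad\text{and}\quad R(\vt,x)>2^{s_x-a^3n}\qquad(x\in E),
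\end{equation}
then every measurable $h\ge0$ satisfies
\begin{equation}\label{thin}
 \int_E\ \inf_{B_{s_x-3}(x)}h\ \dm(x)\le A^52^{-n}\int h\dm.
\end{equation}
Subsets of $n$-thin sets are $n$-thin. For $\vt\in\Theta$, $y\in X$ and $s'\in\Z$,
let $E(\vt,y,s')$ be the set of those $x\in B_{s'}(y)$ for which some $s\le s'$
satisfies $(x,s)\in\fP$ and $R(\vt,x)>2^{s-a^3n}$. Taking for $s_x$ the least such
$s$, and $h=\one_{B_{s'+1}(y)}$, we see that if $\fP$ is $n$-thin, then
\begin{equation}\label{count}
 \mu(E(\vt,y,s'))\le A^62^{-n}\mu_{s'}(y).
\end{equation}

The first proposition plays the role of the antichain estimate. We prove it in
Section \ref{sec-short}.

\begin{proposition}[short weights]\label{prop-short}
Let $w\ge0$ vanish outside an $n$-thin set $\fP$, and let $\sum_sw(x,s)\le W$ for
all $x$. Then
\[
 \|\Phi_w\|_2\le A^9W2^{-n/2}\mu(G)^{1/2}.
\]
If $h\ge0$ and $Mh(x)\le\lambda$ for all $(x,s)\in\fP$, then
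$\int h|\Phi_w|\dm\le A^3W\lambda\mu(G)$.
\end{proposition}

A \emph{tree} $(\fT,B,\vt)$ consists of a convex set $\fT$ of tiles, a ball $B$ and
a modulation $\vt\in\Theta$ such that
\begin{equation}\label{tree}
 B_s(x)\subset B\quad\text{and}\quad2^s<R(\vt,x)\qquad\text{for all }(x,s)\in\fT.
\end{equation}
An \emph{$n$-forest} is a finite family of trees $(\fT_m,B_m,\vt_m)$ with $n$-thin
union $\fF=\bigcup_m\fT_m$ and the following separation property. If $m\ne m'$,
$(x,s)\in\fT_m$ and $(x',s')\in\fT_{m'}$, then
\begin{equation}\label{sep}
 s\le s'\ \text{ and }\ \rho(x,x')<2^{s'}\quad\Longrightarrow\quad
 R(\vt_{m'},x)\le2^{s-a^3n}.
\end{equation}
The case $(x,s)=(x',s')$ shows that the trees are disjoint. We denote the forest by
$\fF$ as well, and put $|\fF|=\sum_m\mu(B_m)$. The next proposition is proved in
Section \ref{sec-forest}.

\begin{proposition}[forests]\label{prop-forest}
Every $n$-forest $\fF$ satisfies
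\[
 \|\Phi_\fF\|_2\le A^{13}2^{-n}|\fF|^{1/2}.
\]
If $h\ge0$ and $Mh(x)\le\lambda$ for all $(x,s)\in\fF$, then
$\int h|\Phi_\fF|\dm\le A^{17}2^{-n}\lambda|\fF|$.
\end{proposition}

The decomposition is constructed in Section \ref{sec-dec}.

\begin{proposition}[decomposition]\label{prop-dec}
There is a Borel set $G'\subset G$ with $\mu(G')\le\mu(G)/4$ such that every convex
set $\fP$ of tiles $(x,s)$ with $x\notin G'$ is a disjoint union of $n$-thin sets
$\fP_n$, $n\ge1$, with the following property. For each $n$,
\[
 \one_{\fP_n}=w_n+\sum_i\gamma_i\one_{\fF_i},
\]
where $w_n\ge0$ and $\sum_sw_n(x,s)\le A^5n^2$ for all $x$, and where finitely many
$n$-forests $\fF_i\subset\fP_n$ and numbers $\gamma_i>0$ satisfy
\begin{equation}\label{widths}
 \sum_i\gamma_i|\fF_i|\le A^22^n\mu(G),\qquad
 \sum_i\gamma_i|\fF_i|^{1/2}\le2A2^{n/2}\mu(G)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-lin}]
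We have to show \eqref{major}. Define $\kappa>0$ by
$\kappa^q\mu(G)=4A^3\|f\|_q^q$, and let
\[
 G_0=\{x\in G\setminus G': M(|f|^q)(x)\le\kappa^q\}.
\]
By \eqref{HL}, $\mu(G\setminus G_0)\le\mu(G)/2$, and $Mf\le\kappa$ on $G_0$. Let
$\sigma(x)$ be the least integer $\sigma\in[-S,S]$ that maximizes
$|\sum_{\sigma<s\le S}T_sf(x)|$, and choose $|g|=1$ so that $g$ times this sum is
nonnegative. Apply Proposition \ref{prop-dec} to the convex set
$\fP=\{(x,s):x\in G_0,\ \sigma(x)<s\le S\}$. By \eqref{dual},
\begin{equation}\label{sumn}
 \int_{G_0}U_Sf\dm\le2A\kappa\mu(G)+2\sum_{n\ge1}\Big|\int f\Phi_{\fP_n}\dm\Big|.
\end{equation}
The three propositions give
\begin{align}
 \|\Phi_{\fP_n}\|_2&\le A^{15}n^22^{-n/2}\mu(G)^{1/2},\label{layer2}\\
 \int h|\Phi_{\fP_n}|\dm&\le A^{20}n^2\mu(G)\sup_{G_0}Mh\qquad(h\ge0).\label{layer1}
\end{align}
Split $f=f_1+f_2$ with $f_1=f\one_{\{|f|>2^{n/q}\kappa\}}$. Then
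\begin{align*}
 Mf_1&\le(2^{n/q}\kappa)^{1-q}M(|f|^q)\le2^{-n/q'}\kappa\quad\text{on }G_0,\\
 \|f_2\|_2^2&\le(2^{n/q}\kappa)^{2-q}\|f\|_q^q\le2^{2n/q-n}\kappa^2\mu(G).
\end{align*}
Using \eqref{layer1} for $f_1$ and \eqref{layer2} for $f_2$, we obtain
\[
 \Big|\int f\Phi_{\fP_n}\dm\Big|\le2A^{20}n^22^{-n/q'}\kappa\mu(G).
\]
Since $\sum_nn^22^{-n/q'}\le2(1-2^{-1/q'})^{-3}\le16(q')^3$, the right side of
\eqref{sumn} is at most $A^{22}(q')^3\kappa\mu(G)$. Finally,
$\kappa\mu(G)\le A^4\mu(G)^{1/q'}\|f\|_q$.
\end{proof}

\begin{remark}
For $2<q<\infty$, take $f_1=f\one_{\{|f|\le2^{-n/q}\kappa\}}$ instead. The same
computation gives the decay $2^{-n/q}$. Thus $T$ and $T_Q$ are of weak type $(q,q)$,
and by interpolation bounded on $L^q$, for all $1<q<\infty$. In a more special
setting this range was reached in \cite{BJT} by sparse domination.
\end{remark}

\subsection{Cancellation against H\"older functions}

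The hypothesis \eqref{canc} enters only through the following statement, proved in
Section \ref{sec-holder}.

\begin{proposition}[H\"older cancellation]\label{prop-holder}
Let $x\in X$, $s\in\Z$ and $\vt\in\Theta$. If $\Psi:X\to\C$ satisfies
$\sup_{B_s(x)}|\Psi|\le H$ and $[\Psi]_s\le H$, then
\[
 \Big|\int k_{x,s}\,e(-\vt)\Psi\dm\Big|\le A^7H\min\{1,2^{-s}R(\vt,x)\}^{1/a^3}.
\]
\end{proposition}

\subsection{Averages at a Lipschitz scale}

The following lemma is our substitute for Whitney decompositions.

\begin{lemma}[averaging]\label{lem-avg}
Let $r:X\to(0,\infty)$ be $1$-Lipschitz, let $\delta\ge0$, and let $v\ge0$ be
measurable with
\[
 \int_{B(x,r(x)/2)}v\dm\le\delta\,\mu(B(x,r(x)))\qquad\text{whenever }v(x)>0.
\]
Then every measurable $h\ge0$ satisfies
\[
 \int v(x)\Big(\fint_{B(x,r(x)/8)}h\dm\Big)\dm(x)\le A^3\delta\int h\dm.
\]
\end{lemma}

\begin{proof}
For $z\in X$ let $E_z=\{x:v(x)>0,\ \rho(x,z)<r(x)/8\}$. If $x,x'\in E_z$, then
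$8\rho(x,x')<r(x)+r(x')\le2r(x)+\rho(x,x')$. So for every $x\in E_z$ we have
$E_z\subset B(x,r(x)/2)$, and hence
$\int_{E_z}v\dm\le A^3\delta\,\mu(B(x,r(x)/8))$. It follows that
\[
 \int_{E_z}\frac{v(x)}{\mu(B(x,r(x)/8))}\dm(x)\le A^3\delta.
\]
Multiply by $h(z)$ and integrate in $z$.
\end{proof}

\section{Organization of the tiles}\label{sec-dec}

This section proves Proposition \ref{prop-dec}. We select tops, use them to define
the layers $\fP_n$, and then sample the tops at random.

\subsection{Selection of tops}

For $n\ge0$ put
\[
 \ell_n=a^3(n+2),\qquad L_n=2a^2\ell_n.
\]
Consider triples $(c,j,\vt)$ with $c\in G$, $j\in\Z$, $-S\le j\le S+1$ and
$\vt\in\Theta$. Call such a triple \emph{$n$-heavy} if the set
\[
 E_n(c,j,\vt)=\{x\in G\cap B_j(c):R(\vt,x)>2^{j-\ell_n}\}
\]
has measure greater than $2^{-n}\mu_j(c)$. No triple is $0$-heavy.

Select $n$-heavy triples one after another. At each step, among those whose set
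$E_n$ is disjoint from all previously selected ones, take one with the largest $j$.
By \eqref{notsmall} the process stops, and it leaves a finite set $\fM_n$ of
\emph{tops} $m=(c_m,j_m,\vt_m)$. By disjointness, the balls $B_m=B_{j_m+2}(c_m)$
satisfy
\begin{equation}\label{packing}
 \sum_{m\in\fM_n}\mu(B_m)\le A^22^n\mu(G).
\end{equation}
For a top $m$, and for $x\in G$ and $s\in\Z$, define
\begin{align*}
 u_m(x)&=\min\big\{R(\vt_m,x),\ 2^{j_m+1}-\tfrac12\rho(x,c_m)\big\},\\
 b_n(x,s)&=\#\{m\in\fM_n:u_m(x)>2^s\}.
\end{align*}
Thus $b_n(x,s)$ counts the tops lying above $(x,s)$. It is nonincreasing in $s$ and
at most $N_n(x)=\sum_{m\in\fM_n}\one_{B_m}(x)$. Let $\fR_n$ be the set of tiles with
$b_n(x,s-L_n)\ge1$. In particular, $\fR_0$ is empty.

\begin{lemma}[reach of the tops]\label{lem-reach}
Let $(c,j,\vt)$ be $n$-heavy, and let $(x,s)$ be a tile with $x\in B_j(c)$, $s\le j$
and $R(\vt,x)>2^{s-\ell_n}$. Then $(x,s)\in\fR_n$.
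\end{lemma}

\begin{proof}
Write $\ell=\ell_n$. Let $m$ be the first selected top for which $E_n(m)$ meets
$E_n(c,j,\vt)$, and let $z$ be a common point. Then $j_m\ge j$. By \eqref{Rsmall},
both $\vt$ and $\vt_m$ have $d_{B_{j-\ell}(z)}$-distance less than $1$ from $Q(z)$.
Since $B_{s-\ell}(x)\subset B_{j+2}(z)$, it follows from \eqref{mono} and
\eqref{upper} that $d_{B_{s-\ell}(x)}(\vt_m,\vt)<2A^{\ell+2}$. Using \eqref{Rsmall}
once more,
\[
 d_{B_{s-\ell}(x)}(\vt_m,Q(x))<2A^{\ell+2}+1\le2^{a(\ell+3)}.
\]
Applying \eqref{lower} $a(\ell+3)$ times, we get
$R(\vt_m,x)\ge2^{s-\ell-a^2(\ell+3)}>2^{s-L_n}$. Also
$\rho(x,c_m)<2^{j+1}+2^{j_m}\le3\cdot2^{j_m}$, so the second entry in the minimum
$u_m(x)$ exceeds $2^{j_m-1}\ge2^{s-L_n}$.
\end{proof}

\subsection{The layers}

\begin{lemma}[thinness]\label{lem-thin}
For $n\ge1$, the set of tiles outside $\fR_{n-1}$ is $n$-thin.
\end{lemma}

\begin{proof}
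Let $\vt$, $E\ne\emptyset$ and $s_x$ satisfy \eqref{thin-hyp} for this set. The
function
\[
 r(z)=\inf_{x\in E}\big(\rho(z,x)+2^{s_x}\big)
\]
is $1$-Lipschitz, at least $2^{-S}$, and satisfies $r(x)\le2^{s_x}$ on $E$. Fix
$c\in E$ and choose $j$ with $r(c)<2^j\le2r(c)$, so that $-S<j\le S+1$. Some $x\in E$
has $\rho(c,x)+2^{s_x}<2^j$. Since $(x,s_x)\notin\fR_{n-1}$ and
$\ell_{n-1}\ge a^3n+2$, Lemma~\ref{lem-reach} shows that $(c,j,\vt)$ is not
$(n-1)$-heavy.

On the other hand, every $x\in E\cap B(c,r(c)/2)$ has
$2^{s_x}\ge r(x)>r(c)/2\ge2^{j-2}$, and so belongs to $E_{n-1}(c,j,\vt)$. Therefore
\[
 \mu(E\cap B(c,r(c)/2))\le2^{1-n}\mu_j(c)\le2A2^{-n}\mu(B(c,r(c))).
\]
Lemma \ref{lem-avg} with $v=\one_E$ now gives \eqref{thin}, because
$B(x,r(x)/8)\subset B_{s_x-3}(x)$.
\end{proof}

Let $G'$ be the set of $x\in G$ with $N_n(x)>4^{n+1}A^2$ for some $n\ge1$. By
\eqref{packing} and Chebyshev's inequality,
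$\mu(G')\le\sum_{n\ge1}2^{-n-2}\mu(G)=\mu(G)/4$. Given $\fP$ as in
Proposition~\ref{prop-dec}, define
\[
 \fP_n=(\fP\cap\fR_n)\setminus\bigcup_{k<n}\fR_k\qquad(n\ge1).
\]
These sets are disjoint. They are convex because $b_k(x,s)$ is monotone in $s$, and
$\fP_n$ is $n$-thin by Lemma \ref{lem-thin}. They also cover $\fP$. Indeed, for
$x\in G$ the sets $E_n(x,S,Q(x))$ increase to $G$, so $(x,S,Q(x))$ is $n$-heavy for
large $n$. As $R(Q(x),x)=\infty$, Lemma~\ref{lem-reach} then places every tile
$(x,s)$ in $\fR_n$.

\subsection{Random forests}

Fix $n\ge1$ and write $L=L_n$. For a nonempty set $\fU\subset\fM_n$ and $m\in\fU$,
let $\fT_m(\fU)$ be the set of $(x,s)\in\fP_n$ such that
\begin{equation}\label{isolate}
 u_m(x)>2^s\qquad\text{and}\qquad
 u_{m'}(x)\le2^{s-L}\quad\text{for all }m'\in\fU\setminus\{m\}.
\end{equation}

\begin{lemma}[separation]
The triples $(\fT_m(\fU),B_m,\vt_m)$, $m\in\fU$, form an $n$-forest $\fF(\fU)$.
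\end{lemma}

\begin{proof}
For fixed $x$, each condition in \eqref{isolate} restricts $s$ to an interval, so
$\fT_m(\fU)$ is convex. The first condition implies \eqref{tree}. Now let
$m,m',(x,s),(x',s')$ be as in \eqref{sep}, with $s\le s'$ and $\rho(x,x')<2^{s'}$.
From $u_{m'}(x')>2^{s'}$ we get
\[
 2^{j_{m'}+1}-\tfrac12\rho(x,c_{m'})>2^{s'}-2^{s'-1}\ge2^{s-L}.
\]
But $u_{m'}(x)\le2^{s-L}$. Hence $R(\vt_{m'},x)\le2^{s-L}\le2^{s-a^3n}$.
\end{proof}

For $0<t<1$, choose $\fU\subset\fM_n$ at random by keeping each top independently
with probability $t$. Let $p_t(\fU)$ be the probability of the outcome $\fU$, and let
$\fF(\emptyset)$ be the empty forest. For nonempty $\fU$ put
\[
 \gamma_\fU=\int_0^1p_t(\fU)\,\frac{\mathrm{d}t}{t}<\infty.
\]
By \eqref{packing}, the expectation of $|\fF(\fU)|=\sum_{m\in\fU}\mu(B_m)$ is at most
$tA^22^n\mu(G)$. By Cauchy--Schwarz, that of $|\fF(\fU)|^{1/2}$ is at most the square
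root of this number. Integrating against $\mathrm{d}t/t$ gives \eqref{widths}.

Let $(x,s)\in\fP_n$, and put $b=b_n(x,s)$ and $b^+=b_n(x,s-L)\ge1$. The tile lies in
$\fF(\fU)$ if and only if exactly one of the $b^+$ tops with $u_m(x)>2^{s-L}$ is kept,
and this top is one of the $b$ with $u_m(x)>2^s$. This has probability
$b\,t(1-t)^{b^+-1}$. So \eqref{identity} yields
\[
 \one_{\fP_n}=w_n+\sum_{\fU\ne\emptyset}\gamma_\fU\one_{\fF(\fU)},
\]
where $w_n(x,s)=1-b/b^+\ge0$ on $\fP_n$, and $w_n=0$ elsewhere.

It remains to sum $w_n$ over the scales. With $\Lambda(k)=\sum_{i=1}^k1/i$ we have
$1-b/b^+\le\Lambda(b^+)-\Lambda(b)$. Hence, by telescoping,
\[
 \sum_sw_n(x,s)\le\sum_{|s|\le S}\big(\Lambda(b_n(x,s-L))-\Lambda(b_n(x,s))\big)
 \le L\,\Lambda(N_n(x)).
\]
The left side vanishes for $x\in G'$. For $x\notin G'$ we have
$\Lambda(N_n(x))\le2n+2a+3\le4an$. Since $L\le6a^5n$, the sum is at most
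$24a^6n^2\le A^5n^2$. This proves Proposition \ref{prop-dec}.

\section{Proof of the Short Weight Proposition}\label{sec-short}

The second claim of Proposition \ref{prop-short} is immediate, because \eqref{Ks}
gives $\int h|k_{x,s}|\dm\le A^3Mh(x)$.

For the first, expand the square and use symmetry to get
\[
 \|\Phi_w\|_2^2\le2\sum_{s'}\int_Gw(x',s')I(x',s')\dm(x'),
\]
where
\[
 I(x',s')=\int_G\sum_{s\le s'}w(x,s)
 \Big|\int k_{x,s}\overline{k_{x',s'}}\dm\Big|\dm(x).
\]
Fix $(x',s')$ and put $\vt=Q(x')$. For $s\le s'$ the inner integral vanishes unless
$x\in B_{s'}(x')$. By \eqref{Ks} and Proposition \ref{prop-holder} with
$\Psi=\overline{K_{s'}(x',\cdot)}$, its modulus is at most
\[
 \frac{A^{11}}{\mu_{s'}(x')}\min\{1,2^{-s}R(\vt,x)\}^{1/a^3}.
\]
If $x\in B_{s'}(x')\setminus E(\vt,x',s')$ and $w(x,s)\ne0$, the last factor is at
most $2^{-n}$. On $E(\vt,x',s')$ we bound it by $1$ and use \eqref{count}. Thus
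\[
 I(x',s')\le A^{11}W(2^{-n}+A^62^{-n})\le2A^{17}W2^{-n},
\]
and $\|\Phi_w\|_2^2\le A^{18}W^22^{-n}\mu(G)$, as claimed.

\section{Proof of the Forest Proposition}\label{sec-forest}

In the first two subsections, $(\fT,B,\vt)$ is a tree and $\fT$ is $n$-thin. Note
that $\Phi_\fT$ vanishes outside $B$.

\subsection{The \texorpdfstring{$L^2$}{L2} tree estimate}

This is the only place where the hypothesis \eqref{hyp} is used.

\begin{lemma}[tree estimate]\label{lem-tree}
We have $\|\Phi_\fT\|_2\le A^{12}2^{-n}\mu(B)^{1/2}$.
\end{lemma}

\begin{proof}
Let $f$ be the complex conjugate of $\Phi_\fT$. It is bounded and has bounded
support. Let $E$ be the set of $x$ that occur in tiles of $\fT$. Fix $x\in E$, let
$s_1\le s\le s_2$ be its scales in $\fT$, and let $z\in B_{s_1-3}(x)$. For
$y\in B_s(x)$, \eqref{osc}, \eqref{decay} and \eqref{Rsmall} give
\[
 \big|e(Q(x)(y))-e(Q(x)(x)-\vt(x))e(\vt(y))\big|
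 \le d_{B_s(x)}(Q(x),\vt)\le2\cdot2^{(s-s_2)/a}.
\]
The sum of the right side over $s\le s_2$ is at most $4a\le A$. So by \eqref{Ks},
\[
 \Big|\sum_{s=s_1}^{s_2}T_sf(x)\Big|
 \le\Big|\sum_{s=s_1}^{s_2}\int K_s(x,y)e(\vt(y))f(y)\dm(y)\Big|+A^4Mf(z).
\]
The smooth cutoff in the first term is an average of sharp ones:
\[
 \sum_{s=s_1}^{s_2}\psi_s(r)=4\int_{1/4}^{1/2}\one_{\{2^{s_1-1}t<r<2^{s_2}t\}}\dt.
\]
Here $\rho(x,z)<2^{s_1-1}t$ and $2^{s_2}t<R(\vt,x)$, so the first term is at most
$T_Q^\vt(e(\vt)f)(z)$. Since $B_{s_1-3}(x)\subset B$, we have shown
\[
 \Big|\sum_{s=s_1}^{s_2}T_sf(x)\Big|\le\inf_{B_{s_1-3}(x)}h,\qquad
 h=\one_B\cdot\big(T_Q^\vt(e(\vt)f)+A^4Mf\big).
\]
Apply \eqref{dual}, then \eqref{thin} with $s_x=s_1$, and then Cauchy--Schwarz with
\eqref{hyp} and \eqref{HL}:
\[
 \|\Phi_\fT\|_2^2\le A^52^{-n}\int h\dm
 \le A^5(1+A^6)2^{-n}\mu(B)^{1/2}\|\Phi_\fT\|_2.\qedhere
\]
\end{proof}

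\subsection{The large scales of a tree}

For $s\in\Z$ define
\[
 \Psi_s=e(-\vt)\,\Phi_{\{(x',s')\in\fT\,:\,s'\ge s\}}.
\]

\begin{lemma}[Cotlar inequality]\label{lem-cotlar}
For all $s\in\Z$ and $x\in X$,
\[
 [\Psi_s]_s\le A^{13}2^{-n},\qquad
 \sup_{B_s(x)}|\Psi_s|\le\fint_{B_s(x)}|\Phi_\fT|\dm+A^{14}2^{-n}.
\]
\end{lemma}

\begin{proof}
Let $(x',s')\in\fT$, $\eta=e(Q(x')-\vt)$ and $y\in B_{s'-1}(x')$. Since
$B_{s'-1}(y)\subset B_{s'}(x')$, we have $d_{B_{s'-1}(y)}(Q(x'),\vt)<1$. If
$\rho(y,y')<r\le2^{s'-1}$, then \eqref{osc} and \eqref{decay} give
$|\eta(y)-\eta(y')|\le2(2^{1-s'}r)^{1/a}$. Therefore
\[
 |\eta(y)-\eta(y')|\le4(2^{-s'}\rho(y,y'))^{1/a}\qquad\text{for all }y'\in X,
\]
the case $\rho(y,y')\ge2^{s'-1}$ being trivial. With \eqref{Ks} this implies
\[
 [e(-\vt)k_{x',s'}]_{s'}\le\frac{A^4+4A^3}{\mu_{s'}(x')}\le\frac{A^5}{\mu_{s'}(x')}.
\]
Now let $y,y'\in X$ be arbitrary. A tile $(x',s')\in\fT$ contributes to
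$\Psi_s(y)-\Psi_s(y')$ only if $x'\in E(\vt,y,s')\cup E(\vt,y',s')$, where these sets
are formed with $\fP=\fT$. On the first set $\mu_{s'}(y)\le A\mu_{s'}(x')$, and
likewise on the second. So by \eqref{count}, the integral of $1/\mu_{s'}(x')$ over
their union is at most $2A^72^{-n}$. Hence
\[
 [\Psi_s]_s\le\sum_{s'\ge s}2^{(s-s')/a}\cdot2A^{12}2^{-n}\le A^{13}2^{-n}.
\]

In particular, $|\Psi_s|$ exceeds its average over $B_s(x)$ by at most $2A^{13}2^{-n}$
on that ball. There we have $e(\vt)\Psi_s=\Phi_\fT-\Phi_{\fT'}$, with
\[
 \fT'=\{(x',s')\in\fT:s'<s,\ \rho(x,x')<\tfrac32\cdot2^s\}.
\]
Since $(\fT',B_{s+1}(x),\vt)$ is a tree, Lemma \ref{lem-tree} and Cauchy--Schwarz give
$\fint_{B_s(x)}|\Phi_{\fT'}|\dm\le A^{13}2^{-n}$. The second claim follows.
\end{proof}

\begin{lemma}[weighted tree estimate]\label{lem-weighted}
If $h\ge0$ and $Mh(x)\le\lambda$ for all $(x,s)\in\fT$, then
$\int h|\Phi_\fT|\dm\le A^{17}2^{-n}\lambda\mu(B)$.
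\end{lemma}

\begin{proof}
We may assume $\fT\ne\emptyset$. The function
$r(y)=2^{-S}+\inf_{(x,s)\in\fT}\rho(x,y)$ is $1$-Lipschitz. The ball $B$ and every
ball $B(y,r(y))$ contain a point where $Mh\le\lambda$, so the average of $h$ over each
of them is at most $\lambda$.

Given $y$, choose $s$ with $r(y)/16<2^s\le r(y)/8$. If $(x,s')\in\fT$ and
$k_{x,s'}(y)\ne0$, then $r(y)<2^{s'+1}$, and so $s'\ge s$. By Lemma \ref{lem-cotlar},
\[
 |\Phi_\fT(y)|=|\Psi_s(y)|\le A\fint_{B(y,r(y)/8)}|\Phi_\fT|\dm+A^{14}2^{-n}.
\]
Multiply by $h(y)$, integrate over $B$, and use Lemma \ref{lem-avg} with $v=h$. This
gives
\[
 \int h|\Phi_\fT|\dm\le A^4\lambda\|\Phi_\fT\|_1+A^{14}2^{-n}\lambda\mu(B).
\]
Finally, $\|\Phi_\fT\|_1\le A^{12}2^{-n}\mu(B)$ by Lemma \ref{lem-tree}.
\end{proof}

\subsection{Almost orthogonality in a forest}

\begin{proof}[Proof of Proposition \ref{prop-forest}]
The second claim follows by summing Lemma~\ref{lem-weighted} over the trees.

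For the first, write $\Phi_m=\Phi_{\fT_m}$, and let $\Psi_{m,s}$ be the function
$\Psi_s$ of the $m$-th tree. Expand $\|\sum_m\Phi_m\|_2^2$. By Lemma \ref{lem-tree},
the diagonal terms contribute at most $A^{24}4^{-n}|\fF|$. In the other terms we pair
each tile with the larger scales of the other tree, counting pairs of equal scales
once. As the trees are disjoint, these terms contribute at most
\begin{equation}\label{offdiag}
 \sum_{i=0}^1\sum_m\int_G\ \sum_{s:\,(x,s)\in\fF\setminus\fT_m}
 \Big|\int k_{x,s}\,e(-\vt_m)\overline{\Psi_{m,s+i}}\dm\Big|\dm(x).
\end{equation}
Suppose that the inner integral is not zero. Then some $(x',s')\in\fT_m$ has $s'\ge s$
and $\rho(x,x')<2^{s'}$. By \eqref{tree} and \eqref{sep},
\begin{equation}\label{far}
 x\in B_m\qquad\text{and}\qquad2^{-s}R(\vt_m,x)\le2^{-a^3n}.
\end{equation}
By Lemma \ref{lem-cotlar} at scale $s+i$, Proposition \ref{prop-holder} applies with
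\[
 H=H_m(x)=M\Phi_m(x)+A^{14}2^{-n}.
\]
It bounds the inner integral by $A^7H_m(x)(2^{-s}R(\vt_m,x))^{1/a^3}$. The sum of the
last factor over all $s$ that satisfy \eqref{far} is a geometric series, and is at most
$2a^32^{-n}\le A^22^{-n}$. Moreover, $\int_{B_m}H_m\dm\le2A^{14}2^{-n}\mu(B_m)$ by
Cauchy--Schwarz, \eqref{HL} and Lemma~\ref{lem-tree}. So \eqref{offdiag} is at most
\[
 2A^92^{-n}\sum_m\int_{B_m}H_m\dm\le4A^{23}4^{-n}|\fF|.
\]
Altogether $\|\Phi_\fF\|_2^2\le A^{26}4^{-n}|\fF|$.
\end{proof}

\section{Proof of the H\"older Cancellation Proposition}\label{sec-holder}

In the setting of Proposition \ref{prop-holder}, the function $K_s(x,\cdot)\Psi$
vanishes outside $B_{s-1}(x)$. By \eqref{Ks}, its supremum and its seminorm
$[\,\cdot\,]_s$ are at most $H'=2A^4H/\mu_s(x)$. The same is true for the positive and
negative parts of its real and imaginary parts. Let $\varphi\ge0$ be one of these four
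functions. Put
\[
 t=\big(1+d_{B_s(x)}(Q(x),\vt)\big)^{-1/a}\le1
\]
and use the standard Lipschitz approximation
\[
 \tilde\varphi(y)=\inf_{z\in X}\big(\varphi(z)+H't^{1/a-1}2^{-s}\rho(y,z)\big).
\]
Since $u^{1/a}\le t^{1/a}+t^{1/a-1}u$ for $u\ge0$, we have
\[
 0\le\tilde\varphi\le\varphi\le\tilde\varphi+H't^{1/a}.
\]
In particular, $\tilde\varphi$ is a Lipschitz function supported in $B_s(x)$, and
$\|\tilde\varphi\|_{\Lip(B_s(x))}\le2H't^{1/a-1}$. Applying \eqref{canc} to
$\tilde\varphi$ and estimating $\varphi-\tilde\varphi$ trivially, we find
\[
 \Big|\int e(Q(x)-\vt)\varphi\dm\Big|\le(2A+1)H'\mu_s(x)t^{1/a}\le6A^5Ht^{1/a}.
\]
By \eqref{Rlarge}, $t^{1/a}\le2\min\{1,2^{-s}R(\vt,x)\}^{1/a^3}$. Adding the four parts
and using $48\le A^2$ proves Proposition \ref{prop-holder}.

\end{document}
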